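\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\CC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}

\title{On the ergodicity of the Monte Carlo moves\\ for causal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of causal dynamical triangulations use a set of local moves, proposed by Ambj\o rn, Jurkiewicz and Loll in 2001, which is assumed to be ergodic. We prove that in four dimensions it is not. For every spatial topology and every number $T\ge3$ of time slices the causal triangulations fall into infinitely many classes that the moves cannot connect, and at least $e^{cN}$ classes contain a triangulation of volume at most $N$. In three dimensions, with spherical slices, we prove that the moves are ergodic. The three-dimensional proof uses an analogue of the coding of two-dimensional causal triangulations by trees. In three dimensions the moves can turn any slab into one that is coded by a forest. In four dimensions knots can prevent this.
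\end{abstract}

\section{Introduction}

The causal dynamical triangulation (CDT) model \cite{AL,AJL} defines the gravitational path integral as a sum over triangulated space-times that are divided into slices of constant time. In two dimensions the sum can be evaluated. In three and four dimensions most of what is known, including the phase diagram and the emergence of an extended universe, comes from Monte Carlo simulation; see \cite{AGJL,Loll} for reviews.

A simulation starts from a simple triangulation and modifies it by local moves. It samples the intended ensemble only if the moves are \emph{ergodic}, that is, if they connect any two triangulations with the same topology and number of slices. For triangulations without a slicing, ergodicity is Pachner's theorem \cite{Pachner}. General Pachner moves destroy the slicing, so the CDT model uses a different set, given in \cite{AJL}, to which that theorem does not apply. These moves are generally believed to be ergodic. To our knowledge this has been neither proved nor disproved in three or in four dimensions.

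Here we show that the belief is correct for $S^2\times S^1$ and false for $\Sigma\times S^1$, where $\Sigma$ is any closed connected three-manifold. The negative result includes $\Sigma=S^3$ and the three-torus, the topologies used in simulations. It holds even if the volume may become arbitrarily large along the way.

The three-dimensional proof uses an analogue of the bijection between two-dimensional causal triangulations and planar trees that Durhuus, Jonsson and Wheater used to study the spectral dimension \cite{DJW}; see also \cite{KY}. The forward neighbours of a vertex form a path, all but the last of them are declared to be its children, and the strip between two slices is recovered from the resulting parent map. In higher dimensions the forward neighbours form a contractible complex, which we call the shadow of the vertex, and only special slabs are described by a parent map. Such slabs are easy to simplify, so the question is whether the moves can always produce them. In three dimensions they can, because shadows can be cut into pieces. In four dimensions a cut vertex of a shadow carries a knot, and finitely many such knots can hold one another in place.

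Several other ideas that we use have a history. Converting a shelling into local moves is Pachner's method \cite{Pachner,Lickorish}, and the link condition for contracting an edge is from \cite{DEGN,Nevo}. Knotted arcs with few edges have served as obstructions to shellability and related properties since Furch \cite{Furch}; see \cite{HZ}, and \cite{BZ} for an application to dynamical triangulations. The combinatorics of higher-dimensional slabs was studied in \cite{DJ}. Disconnected flip graphs are known when the set of available vertices is fixed \cite{Santos,DFM}, whereas the CDT moves can create vertices freely. Our result also differs from that of \cite{NB}, where connecting sequences of moves exist but have no computable bound on their length.

Section 2 defines the ensembles, the moves and the slabs that are coded by forests. Ergodicity in three dimensions is proved in Section 3. The four-dimensional case is treated in Section 4, which does not depend on Section 3. The last section discusses what the results mean for simulations.

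\section{Ensembles of causal triangulations}

All complexes are finite and simplicial. Balls, spheres and homeomorphisms are piecewise linear, and we use their basic properties as found in \cite{RS}. A simplex is identified with its set of vertices. We write $\lk$, $\st$ and $*$ for link, closed star and join. A subcomplex is \emph{induced} if it contains every simplex whose vertices all belong to it.

\subsection{Slabs and moves}

A $D$-dimensional \emph{slab} is a connected complex $W$ with vertices coloured red or blue such that, for every vertex $u$,
\begin{enumerate}
\item the link of $u$ is a $(D-1)$-ball $C_u$, called the \emph{cap} of $u$;
\item $\partial C_u$ consists of those simplices of $C_u$ all of whose vertices have the colour of $u$.
\end{enumerate}
Thus $W$ is a manifold whose boundary consists of the red simplices, forming the red \emph{slice} $S$, and the blue simplices, forming the blue slice $S'$. A set of vertices containing both colours is \emph{timelike}. Cutting $W$ at half height divides it into regular neighbourhoods of $S$ and $S'$. These are collars, so $W\cong S\times[0,1]$ and $S\cong S'$. Conversely, a triangulation of $\Sigma\times[0,1]$ is a slab if its two boundary components are induced and contain all the vertices. Our definition therefore agrees with the usual one \cite{AJL,DJ}.

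Fix $T\ge3$. A \emph{causal triangulation} $K$ consists of disjoint slices $S_t$, $t\in\Z_T$, together with a slab $W_t$ between $S_t$ and $S_{t+1}$ for each $t$. Either slice of a slab may be called red. We denote by $\CC(\Sigma,T)$ the set of isomorphism classes of causal triangulations with $S_t\cong\Sigma$ and $K\cong\Sigma\times S^1$.

Let $A$ be a simplex of $K$, and let $B$ be a non-empty set of vertices, disjoint from $A$, that is not a simplex of $K$. The \emph{moves} are the following.
\begin{description}
\item[(M1)] Suppose that $|A|+|B|=D+2$, that $A$ and $B$ are timelike sets in the same slab, and that $\lk(A)=\partial B$. Replace $A*\partial B$ by $\partial A*B$.
\item[(M2)] Suppose that $|A|+|B|=D+1$ and that $A\cup B$ lies in $S_t$, where $B$ may be a single new vertex. Suppose also that $\lk(A)=(p*\partial B)\cup(q*\partial B)$ for vertices $p\in S_{t-1}$ and $q\in S_{t+1}$. Replace $p*A*\partial B$ by $p*\partial A*B$, and likewise for $q$.
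\end{description}
Moves take causal triangulations to causal triangulations of the same manifold, and the inverse of a move is a move. They are the moves of \cite{AJL}. For $D=3$, (M1) is the $(2,3)$ move and (M2) gives the $(2,6)$ and $(4,4)$ moves. For $D=4$, (M1) gives all variants of the $(2,4)$ and $(3,3)$ moves and (M2) gives the $(2,8)$ and $(4,6)$ moves. Inverses are included in each case. Two triangulations are in the same \emph{class} if a sequence of moves joins them.

\subsection{Shadows and forests}

Let $\sigma$ be a red or a blue simplex of a slab $W$. Its \emph{shadow} $\Sh(\sigma)$ is the complex of all simplices $\rho$ of the other colour with $\sigma\cup\rho\in W$.

\begin{lemma}\label{shadow}
The shadow of a vertex is contractible.
\end{lemma}
\begin{proof}
The shadow of $u$ is the subcomplex of $C_u$ induced on the interior vertices. Since $\partial C_u$ is induced, the open ball $C_u\setminus\partial C_u$ deformation retracts onto it.
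\end{proof}

For $D=2$ the shadows of vertices are the paths from which the tree of \cite{DJW} is read off. For $D>2$ a shadow has no last vertex, and it is more convenient to give parents to simplices. We call $W$ a \emph{forest slab over} its red slice $S$ if the shadow of every blue simplex $\beta$ consists of one simplex $\pi(\beta)$ and its faces. As in two dimensions, the slab is then recovered from the parent map $\pi$:
\begin{equation}\label{forest}
W=S\cup\{\alpha\cup\beta:\ \beta\in S',\ \alpha\subseteq\pi(\beta)\}.
\end{equation}

An edge $uu'$ is \emph{admissible} in a complex if $\lk(u)\cap\lk(u')=\lk(uu')$. To \emph{contract} it is to identify $u$ with $u'$ in every simplex.

\begin{lemma}\label{contract}
Contracting an admissible red or blue edge of a slab gives a slab.
\end{lemma}
\begin{proof}
Attach a cone to each slice. The definition of a slab says precisely that in the enlarged complex every vertex other than the two cone points has a sphere as its link. The edge $uu'$ remains admissible in this complex. Let $H$ be the ball obtained from $\lk(u)$ by deleting the open star of $u'$. By admissibility the balls $u*H$ and $\st(u')$ meet exactly in $u*\lk(uu')$, which is a ball of codimension one in the boundary of each. Hence $\st(u)\cup\st(u')$ is a ball. The contraction replaces it by the cone over its boundary, so the links in question are still spheres.
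\end{proof}

The next lemma is the reason why forest slabs are useful.

\begin{lemma}\label{prune}
Let $W$ be a forest slab over $S$. An edge that is admissible in $S$ is admissible in $W$, and contracting it gives a forest slab.
\end{lemma}
\begin{proof}
Let $\alpha\cup\beta\in\lk(u)\cap\lk(u')$, with $\alpha$ red and $\beta$ blue. If $\beta$ is empty, use admissibility in $S$. Otherwise $\pi(\beta)$ contains $\alpha$, $u$ and $u'$, so $\alpha\cup\beta\in\lk(uu')$ by \eqref{forest}. The new shadows are the images of the old ones, so they are simplices.
\end{proof}

\section{Ergodicity in three dimensions}

In this section $D=3$.

\begin{theorem}\label{three}
For every $T\ge3$, any two elements of $\CC(S^2,T)$ are joined by a sequence of moves.
\end{theorem}

We shall work with the inverse of a contraction. A \emph{cut} of the disc $C_u$ is a simple path $\gamma$ with at least three vertices, whose ends lie on $\partial C_u$ and whose other vertices do not. It divides $C_u$ into two discs $H$ and $H'$. To \emph{split} $u$ along $\gamma$ is to replace $u*C_u$ by
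\[
(u*H)\cup(u'*H')\cup(uu'*\gamma),
\]
where $u'$ is a new vertex of the same colour. The result is a slab in which $uu'$ is admissible, and every contraction as in Lemma \ref{contract} is the inverse of a split.

To split a vertex of a causal triangulation we use a cut in each of its two caps, with the same ends. Every boundary vertex of a cap has an interior neighbour and the shadow is connected, so any two boundary vertices are joined by a cut. Therefore \emph{a split in one slab always extends to the whole triangulation}, and it changes only one slice and the two slabs containing that slice. A contraction, in contrast, requires the edge to be admissible in both slabs.

\subsection{Reduction to forests}

\begin{lemma}\label{split}
A split of a causal triangulation is a composition of moves.
\end{lemma}
\begin{proof}
Let $Q$ be the disc in the sphere $\lk_K(u)$ that is given to $u'$, and let $K_Q$ be the result of the split. The disc meets the slice of $u$ in a path $e_0\dots e_m$, which divides it into two halves, one in each cap.

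Suppose that one half is enlarged by a triangle $rsn$, in such a way that it is still a disc bounded by $e_0\dots e_m$ and a cut. If the triangle is attached along the single edge $rs$, then $K_Q$ changes by (M1) with $A=urs$ and $B=u'n$. If it is attached along $rs$ and $sn$, then $K_Q$ changes by (M1) with $A=us$ and $B=u'rn$. These sets are timelike because the path $e_0\dots e_m$ is unchanged and the slice is induced. A subdisc of a triangulated disc can be enlarged to the whole disc one triangle at a time, passing only through discs \cite{DK}. So we may replace either half by any subdisc containing $e_0\dots e_m$ without changing the class of $K_Q$.

In one half, let $p_i$ be the third vertex of the triangle on $e_{i-1}e_i$. The links of $e_1,\dots,e_{m-1}$ contain a simple path from $p_1$ to $p_m$ that avoids the slice. We may therefore assume that the cut consists of $e_0p_1$, this path and $p_me_m$. We do the same in the other half.

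If $m=1$, then $Q$ now consists of two triangles, and $K_Q$ is obtained from $K$ by (M2) with $A=ue_0e_1$ and $B=u'$. If $m>1$, let $Q'$ be $Q$ without its two triangles on $e_{m-1}e_m$. Then $K_Q$ is obtained from $K_{Q'}$ by (M2) with $A=ue_{m-1}$ and $B=u'e_m$. The lemma follows by induction on $m$.
\end{proof}

\begin{lemma}\label{toforest}
Every slab can be turned into a forest slab over its red slice by splitting blue vertices.
\end{lemma}
\begin{proof}
Splitting a blue vertex $w$ does not change the shadows of the other blue vertices. The shadow of a blue edge is a path, and that of a blue triangle is a vertex.

We need an auxiliary split. Given a blue edge $wa$ and a vertex $r$ of $\Sh(wa)$, take the cut that goes from $a$ to $r$ and then follows the link of $a$ in $C_w$ to the boundary. Give the enclosed fan of triangles at $a$ to the new vertex $w'$. Then $w$ keeps its shadow, the shadow of $w'$ is a subpath of $\Sh(wa)$, and $r$ has the two blue neighbours $a$ and $w'$ in the new cap of $w$.

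Suppose that $\Sh(w)$ is not a simplex. It is contractible and planar, so either it has a cut vertex or it is a disc with at least two triangles.

If $r$ is a cut vertex, its link in $C_w$ is a cycle on which two red vertices are separated by two blue vertices $a,b$. We split along $arb$.

If $\Sh(w)$ is a disc, choose a path $r_1\dots r_k$ dividing it into two discs. Both $r_1$ and $r_k$ have blue neighbours in $C_w$. After an auxiliary split at $r_1$ we can choose these neighbours $a,b$ to be distinct, and we split along $ar_1\dots r_kb$.

In both cases $w$ is replaced by at most three vertices with strictly smaller shadows. So after finitely many steps the shadow of every blue vertex is a simplex.

If now $\Sh(wa)$ is not a simplex, it is a path with two edges. The auxiliary split at its middle vertex reduces the number of such blue edges by one, and the shadow of the new vertex is an edge. Repeating this gives a forest slab.
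\end{proof}

\subsection{A normal form}

We call a slice \emph{tetrahedral} if it is the boundary of a tetrahedron. Label the vertices of a tetrahedral red slice $v,a,b,c$. Let $S'$ be a blue sphere with an ordered triangle $\tau=xyz$, and let $S'-\tau$ be the disc left by removing the interior of $\tau$. Put
\[
Y(S',\tau)=\bigl(v*(S'-\tau)\bigr)\cup J,
\]
where $J$ is the complex generated by the ten tetrahedra
\[
xcab,\ xcaz,\ xcyb,\ xcyz,\ vcaz,\ vcyb,\ vcyz,\ vxab,\ vxaz,\ vxyb.
\]
All that matters about $J$ is that it does not depend on $S'$.

A slab of this form has two stability properties. First, any vertex split of $S'$ extends to it by the cut whose only interior vertex is $v$. The triangle $\tau$ survives, possibly with one vertex renamed, and the form is preserved. Second, let $uu'$ be admissible in $S'$ and not an edge of $\tau$, say with $u'\notin\tau$. Then the cap of $u'$ is $v*\lk_{S'}(u')$. So $uu'$ is admissible in the slab, and contracting it also preserves the form.

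\begin{lemma}\label{normal}
Let $W$ be a slab of $K$ whose red slice is tetrahedral, labelled in any way, and let $W'$ be the other slab containing its blue slice. By splits and contractions, $W$ can be brought to the form $Y(S',\tau)$ with no net change outside $W$ and $W'$ or in any other slice. If $W'$ has this form initially, with triangle $\tau'$, then it keeps it, and $\tau'\ne\tau$.
\end{lemma}
\begin{proof}
By Lemma \ref{toforest} we may assume that $W$ is a forest slab. Let $w$ be the blue vertex with parent $abc$. Let $x_0,y_0,z_0$ be the blue vertices forming triangles of $C_w$ with $ab,bc,ca$. They are distinct, because the shadow of a blue edge contains at most one edge.

Split $w$ three times, keeping the name $w$ for the side that contains $abc$. The first cut is $z_0aby_0$ and creates $x$. The second is $xbcz_0$ and creates $y$. The third is $ycax$ and creates $z$. The result is a forest slab in which the blue triangles at $w$ are $wxy,wyz,wzx$. All three are new, and
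\[
\pi(x)=\pi(wx)=ab,\qquad \pi(y)=\pi(wy)=bc,\qquad \pi(z)=\pi(wz)=ca.
\]
In the second split $w$ keeps only the edge $xz_0$ of the boundary of its cap. We extend this split to $W'$ by the cut $xqz_0$, where $wxz_0q$ is the tetrahedron of $W'$ on $wxz_0$. After the third split the cap of $w$ in $W'$ is then $q*\partial(xyz)$.

Next we transfer most of the cap of $a$ to $v$. Split $a$ along $bxzc$, so that $a$ keeps the star of $w$ and the new vertex $a'$ takes the rest. In the other slab containing $a$, extend this split as the stellar subdivision of the edge $av$. There $a'v$ is admissible, and contracting it restores that slab.

In $W$, all shadows of blue simplices other than $x$ and $z$ are still simplices. The shadow of $x$, which was $ab$, becomes the triangle $aa'b$. If it had been $abv$, it would become the union of the triangles $aa'b$ and $a'bv$. The same holds for $z$, with $c$ in place of $b$. In each of these shadows, a simplex joined to both $a'$ and $v$ is joined to $a'v$. The edge $a'v$ is also admissible in the red slice, so it is admissible in $W$. We contract it and obtain a forest slab with $\pi(x)=abv$ and $\pi(z)=acv$.

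Now do the same for $b$, using the cut $axyc$, and for $c$, using $byza$. The two cases just considered cover these steps. The parents are then
\[
\begin{array}{llll}
\pi(w)=abc, & \pi(x)=abv, & \pi(y)=bcv, & \pi(z)=cav,\\
& \pi(wx)=ab, & \pi(wy)=bc, & \pi(wz)=ca,\\
& \pi(xy)=bv, & \pi(yz)=cv, & \pi(zx)=av,\\
& \pi(wxy)=b, & \pi(wyz)=c, & \pi(wzx)=a,
\end{array}
\]
and every other blue simplex has parent $v$. The blue slice has more than four vertices, so $xyz$ is not one of its triangles. The table and the description of the cap in $W'$ now show that $wx$ is admissible in both slabs. Contracting it to $x$ gives $Y(S',xyz)$.

If $W'$ has the normal form, we extend every blue split by the cut that preserves this form. This agrees with the choice made above, since $wxz_0$ is a new triangle. The triangle $\tau'$ is none of the three new triangles at $w$, so it survives the last contraction and differs from $\tau$.
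\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Lemma \ref{split} we may use splits and contractions freely.

We note first that a triangulated sphere with more than four vertices has an admissible edge outside any given triangle $\tau$. If it has no separating $3$-cycle, every edge is admissible. Otherwise take a separating $3$-cycle whose side away from $\tau$ is minimal, and any edge at a vertex strictly inside that side.

Use Lemma \ref{toforest} to make $W_0$ and $W_{T-1}$ forest slabs over $S_0$. By Lemma \ref{prune} we can contract edges of $S_0$ until it is tetrahedral. Label its vertices.

Suppose that $0\le t\le T-3$ and that $S_t$ is tetrahedral and labelled. Bring $W_t$ to the form $Y(S_{t+1},\tau)$. Then make $W_{t+1}$ a forest slab over $S_{t+1}$ by splits in $S_{t+2}$. An admissible edge of $S_{t+1}$ outside $\tau$ is now admissible in both slabs, and we contract such edges until $S_{t+1}$ is tetrahedral. Label the vertices of $\tau$ by $a,b,c$, in order, and the fourth vertex by $v$. None of this changes $W_0,\dots,W_{t-1}$. In this way $W_0,\dots,W_{T-3}$ become labelled complexes that do not depend on $K$.

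One slice $S=S_{T-1}$ remains. Apply Lemma \ref{normal} to $W_{T-2}$, and then to $W_{T-1}$ with $S_0$ as its red slice. These slabs become $Y(S,\tau)$ and $Y(S,\tau')$ with $\tau\ne\tau'$. By splitting common vertices we make $\tau$ and $\tau'$ disjoint. Let $Z$ be the annulus between them. Then $K$ is the union of a fixed complex and the two cones over $Z$ from the vertices labelled $v$ in $S_{T-2}$ and $S_0$.

Since $K$ is orientable, the fixed complex determines the relative orientation of the two labelled boundary cycles of $Z$. Hence any two annuli obtained in this way are homeomorphic relative to the boundary. Two triangulated surfaces that are homeomorphic relative to a common triangulated boundary are joined by interior Pachner moves \cite{Pachner,Casali}. Each such move on $Z$ is a move (M2) on $K$.
\end{proof}

\section{Failure of ergodicity in four dimensions}

From now on $D=4$. The \emph{volume} of a triangulation is its number of $4$-simplices.

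\begin{theorem}\label{four}
Let $\Sigma$ be a closed connected three-manifold and let $T\ge3$. Then $\CC(\Sigma,T)$ has infinitely many classes. More precisely, there is $c>0$ such that for all large $N$ at least $e^{cN}$ classes contain a triangulation of volume at most $N$.
\end{theorem}

The proof of Lemma \ref{toforest} removed a cut vertex of a shadow by splitting. We first show that in four dimensions the moves may be unable to remove one, and then construct slabs where this happens.

\subsection{Knots and locks}

An arc in a $3$-ball is \emph{spanning} if it meets the boundary exactly in its two ends. Its \emph{knot type} is the homeomorphism type of the pair. Equivalently, it is the type, up to reflection, of the knot obtained by joining the ends along the boundary.

Let $v$ be a vertex of a slab, of either colour, and let $w,x,y$ be vertices of $\Sh(v)$ with $x,y\ne w$. Let $F$ be the link of $w$ in $\Sh(v)$. It is the part of $\lk(vw)$ that has the colour of $w$, so $F\subseteq\partial C_w$. Write $\Sh(v)-w$ for the complex obtained by deleting $w$ and all simplices containing it. By Lemma \ref{shadow} and the Mayer--Vietoris sequence, each component of $\Sh(v)-w$ contains exactly one component of $F$.

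Choose vertices $a,b$ of $F$ lying in the components of $x,y$ respectively. If $a\ne b$, the path $avb$ is a spanning arc of the ball $C_w$. We define
\begin{equation}\label{kappa}
\kappa(v,w;x,y)=\text{the knot type of $avb$ in $C_w$},
\end{equation}
and we let $\kappa$ be the trivial knot if $a=b$.

\begin{lemma}\label{welldefined}
The knot type \eqref{kappa} does not depend on the choice of $a$ and $b$. It is trivial unless $w$ separates $x$ from $y$ in $\Sh(v)$.
\end{lemma}
\begin{proof}
If $aa'$ is an edge of $F$, then $vaa'$ is a triangle of $C_w$ that meets the boundary in $aa'$. If $a'\ne b$, sliding across this triangle carries $avb$ to $a'vb$. If $a'=b$, the triangle shows that $avb$ is trivial. Both claims follow by moving $a$ and $b$ along paths in $F$.
\end{proof}

\begin{lemma}\label{invariant}
Suppose that a move changes the slab $W$ to $\widetilde W$.
\begin{enumerate}
\item If $\kappa(v,w;x,y)$ is non-trivial in $W$, then $vw$ is an edge of $\widetilde W$.
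\item If $vw$, $vx$ and $vy$ are edges of both slabs, then $\kappa(v,w;x,y)$ is the same in both.
\end{enumerate}
\end{lemma}
\begin{proof}
A move destroys only simplices containing $A$, and creates only simplices containing $B$.

(1) By Lemma \ref{welldefined}, $F$ has at least two components. If $vw$ is destroyed, then $A\subseteq vw$. For (M1) this means $A=vw$ and $\lk(vw)=\partial B$. Since $B$ is timelike, $F$ is then a simplex. For (M2), either $A=w$ and $F=\partial B$ is a $2$-sphere, or $A=v$ and $F$ is empty. Each case is a contradiction.

(2) Let $\Gamma$ and $\widetilde\Gamma$ be the $1$-skeleta of $\Sh(v)$ before and after the move. Suppose that neither contains the other. Then $A$ and $B$ each lie in a set consisting of $v$ and at most two vertices of the other colour. This is impossible for (M1), where $A\cup B$ has six vertices. It is also impossible for (M2), where $A\cup B$ has five vertices of the same colour. Reversing the move if necessary, we may assume that $\Gamma\subseteq\widetilde\Gamma$.

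Choose $a,b$ for $W$. They are neighbours of $w$ in $\Gamma$, joined to $x,y$ by paths avoiding $w$. So they are also a valid choice for $\widetilde W$, and the path $avb$ belongs to both the old and the new cap of $w$.

If that cap changes at all, then a subcomplex $L*A'*\partial B'$ is replaced by $L*\partial A'*B'$. Here $A'=A\setminus w$, $B'=B\setminus w$, and $L$ is empty or a single vertex. The stellar subdivisions of the old cap at $A'$ and of the new cap at $B'$ coincide. This gives a homeomorphism between the caps that fixes every common simplex, and in particular fixes $avb$.
\end{proof}

A single knot does not protect the edge $vw$ permanently, because $vx$ or $vy$ may be destroyed first. We therefore arrange for the edges to protect one another. A \emph{lock} is a non-empty set $\Lambda$ of timelike edges of a slab, each of which can be written as $vw$ in such a way that
\begin{equation}\label{lock}
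\kappa(v,w;x,y)\text{ is non-trivial for some $x,y$ with } vx,\,vy\in\Lambda .
\end{equation}
A union of locks in one slab is a lock. Let $\mathcal K(K)$ be the set of all knot types $\kappa(v,w;x,y)$ for which $vw,vx,vy$ belong to a lock in some slab of $K$.

\begin{lemma}\label{persist}
A lock remains a lock after any move. The finite set $\mathcal K(K)$ depends only on the class of $K$.
\end{lemma}
\begin{proof}
By Lemma \ref{invariant}(1) the move destroys no edge of the lock. By Lemma \ref{invariant}(2) it then preserves all knot types defined by these edges. Hence $\mathcal K$ cannot lose an element. Applying this to the inverse move shows that it cannot gain one.
\end{proof}

Let $\Delta$ be a triangulation of $\Sigma$ with totally ordered vertices. The \emph{prism} over $\Delta$ is the slab with a red copy $u^0$ and a blue copy $u^1$ of each vertex $u$, and with simplices
\begin{equation}\label{prism}
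\alpha^0\cup\beta^1,\qquad \alpha\cup\beta\in\Delta,\quad \alpha\le\beta .
\end{equation}
Here $\alpha\le\beta$ means that no vertex of $\alpha$ exceeds a vertex of $\beta$. This is the standard triangulation of $\Delta\times[0,1]$.

\begin{lemma}\label{nolock}
Forest slabs and prisms contain no locks.
\end{lemma}
\begin{proof}
In a forest slab the shadow of a blue vertex has no cut vertex, so $v$ is always red in \eqref{lock}. Fix a red $v$ with an edge $vw_0\in\Lambda$. Among the vertices $w$ with $vw\in\Lambda$, take one farthest from $w_0$ in $\Sh(v)$. It separates no two of the others, contrary to \eqref{lock}.

In a prism, $\Sh(u^0)$ is a cone with apex $u^1$ and $\Sh(u^1)$ is a cone with apex $u^0$. So every edge of a lock has the form $u^0u^1$. No two such edges meet, again contrary to \eqref{lock}.
\end{proof}

Thus no sequence of moves turns a slab containing a lock into a forest slab or a prism.

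\subsection{Construction of a lock}

We first produce the required cut vertices by contracting paths in a prism, and then tie the knots. Call a path $\gamma$ in a complex \emph{taut} if it is induced and, for every simplex $\sigma$ disjoint from $\gamma$, the simplices of $\gamma$ joined to $\sigma$ form a connected or empty set. Here $\rho$ is \emph{joined} to $\sigma$ if $\rho\cup\sigma$ is a simplex. Every edge of a taut path is admissible, and the path stays taut when the edge is contracted. By Lemma \ref{contract}, contracting a taut red or blue path of a slab to a point gives a slab.

\begin{lemma}\label{threaded}
There is a slab with slices homeomorphic to $\Sigma$ that has four red and four blue \emph{special} vertices, joined by a set $\Lambda$ of sixteen timelike edges. Each edge of $\Lambda$ can be written as $vw$ so that:
\begin{enumerate}
\item $w$ separates two special vertices $x,y$ in $\Sh(v)$;
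\item $\lk(vw)=Z\cup D_a\cup D_b$. Here $Z$ is an annulus of the colour of $v$ with no special vertices, and $D_a,D_b$ are the cones over its two boundary cycles from non-special vertices $a,b$ of the colour of $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The graph.} Take a graph $G$ that is the union of four disjoint paths $P_i$ and four disjoint paths $Q_j$, with $i,j\in\Z_4$, where $P_i$ and $Q_j$ meet in a single vertex $z_{ij}$. We call these vertices junctions. If $j\in\{i,i+1\}$, then $z_{ij}$ is an end of $P_i$ and an interior vertex of $Q_j$. Otherwise it is an end of $Q_j$ and an interior vertex of $P_i$. So each path has junctions at both ends and two junctions in its interior.

Embed $G$ as an induced subcomplex of a triangulation $\Delta_0$ of $\Sigma$, subdivided so that junctions are at distance at least four in $G$. Let $\Delta$ be the barycentric subdivision of $\Delta_0$. Then $G$ is induced in $\Delta$ and distinct junctions have disjoint stars. Also, two $G$-neighbours of a junction $z$ have disjoint stars in $\lk(z)$, because no simplex of $\Delta_0$ contains two edges of $G$.

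Each of the eight paths is taut in $\Delta$. Indeed, a simplex of $\Delta$ disjoint from the path is a chain of simplices of $\Delta_0$. The part of the path joined to it is the intersection of the path with the smallest member of the chain, which is empty, a vertex or an edge of $\Delta_0$.

Call the interior vertices of the $P_i$ \emph{high} and those of the $Q_j$ \emph{low}. Order the vertices of $\Delta$ so that the low junctions come first, then the other low vertices, then the vertices off $G$, then the high vertices that are not junctions, and finally the high junctions. In the prism \eqref{prism} we shall contract each $P_i^0$ to a vertex $v_i$ and each $Q_j^1$ to a vertex $w_j$. These are the special vertices. The construction is symmetric under exchanging the colours and reversing the order.

\emph{The paths $P_i^0$ are taut in the prism.} Let $\alpha^0\cup\beta^1$ be disjoint from $P_i^0$, and consider the simplices $\rho$ of $P_i$ for which $\rho^0$ is joined to it. If $\beta$ is empty, use tautness in $\Delta$. Otherwise let $m=\min\beta$. If $m\in P_i$, these simplices form a cone with apex $m$. If $m\notin P_i$ and some $\rho$ exists, then $m$ is adjacent to $P_i$ and hence is not high. Since $\rho\le m$, the simplex $\rho$ is an end of $P_i$, and only one end is adjacent to $m$.

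Distinct paths $P_i$ are not adjacent, so contracting one leaves the others taut. We contract all four.

\emph{The paths $Q_j^1$ are then taut.} For a simplex containing no $v_i$ this follows by symmetry. Consider a simplex $v_i\cup\alpha^0\cup\beta^1$ disjoint from $Q_j^1$. For a simplex $\rho$ of $Q_j$, the simplex $\rho^1$ is joined to it exactly when there is $u\in P_i$ with
\[
u\cup\alpha\cup\beta\cup\rho\in\Delta,\qquad u\cup\alpha\le\beta\cup\rho .
\]
Then $u\cup\rho$ is a simplex of $G$, so it contains $z=z_{ij}$. If $z$ is high, then $u$ is high, and hence $\rho=z$. If $z$ is low, then $\rho$ is low, and hence $u=z$. In the latter case, if $\alpha$ is empty, the possible $\rho$ form a cone with apex $z$. If $\alpha$ is not empty, it is a single low neighbour of $z$, and $\rho=\alpha$.

In every case the set is connected. Distinct paths $Q_j$ are not adjacent, so we can contract all four. Each contraction leaves one slice unchanged, so both slices are still homeomorphic to $\Sigma$.

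\emph{The two properties.} By symmetry it suffices to treat $v=v_i$ and $w=w_j$ when $z=z_{ij}$ is high. By \eqref{prism}, $\Sh(v_i)$ is the image of the blue copy of
\[
\st_\Delta(z_{ii})\cup P_i\cup\st_\Delta(z_{i,i+1}).
\]
This complex consists of two disjoint balls joined by a path. The paths $Q_i$ and $Q_{i+1}$ meet it only in their respective balls, and each of the other two paths $Q_k$ meets it in a single vertex between the balls. Hence $w$ separates $w_i$ from $w_{i+1}$, which proves (1).

Let $a,b$ be the neighbours of $z$ on $P_i$, and let $Z$ be $\lk_\Delta(z)$ with the open stars of $a$ and $b$ removed. It is an annulus disjoint from all the $P_k$. Since $z$ exceeds all its neighbours, $Z^0$ is joined to $z^0z^1$. The cycle $\lk_\Delta(za)$ lies off $G$, so its red copy is joined to $a^0a^1z^1$. The same holds for $b$. Thus the $2$-sphere $\lk(vw)$ contains the $2$-sphere formed by $Z^0$ and the cones from $a^1$ and $b^1$ over its boundary cycles. The two spheres must coincide, which proves (2).
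\end{proof}

By (2), $F=\{a,b\}$ for each $vw\in\Lambda$. So $\kappa(v,w;x,y)$, with $x,y$ as in (1), is the type of $avb$ in $C_w$. We call it the knot of the edge.

\begin{lemma}\label{tie}
Given a slab as in Lemma \ref{threaded}, an edge $vw\in\Lambda$ and a knot $k$, there is another such slab in which the knot of $vw$ is replaced by a connected sum of it with $k$, and the knots of the other fifteen edges are unchanged.
\end{lemma}
\begin{proof}
Let $E$ be the complement in $S^3$ of an open tubular neighbourhood of $k$. Divide $\partial E$ along two meridians into two annuli. Identify one with $Z$ and call the other $Z'$. Triangulate $E$ so that $Z$, with its given triangulation, is an induced subcomplex. All other vertices of $E$ are new and receive the colour of $v$. Now replace
\begin{equation}\label{surgery}
w*(v*Z)\qquad\text{by}\qquad w*\bigl(E\cup(v*Z')\bigr).
\end{equation}
The simplices that disappear are those containing $v$ and an interior simplex of $Z$. Their stars lie in $w*v*Z$, because $Z$ is a subsurface of $\partial C_v$. Every simplex that appears contains a new vertex. We check the caps.

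The cap of a new vertex is the cone from $w$ over a $2$-sphere. In the cap of a vertex of $Z$, the cone from $w$ over a disc in the boundary is replaced by the cone over another disc with the same boundary cycle. In $C_v$, the cone $w*Z$ is replaced by $w*Z'$, and $Z\cong Z'$ relative to their common boundary. In $C_w$, the ball $v*(Z\cup D_a\cup D_b)$ is replaced by
\[
E\cup\bigl(v*(Z'\cup D_a\cup D_b)\bigr).
\]
This is $E$ with a $2$-handle attached along a meridian. It is therefore a ball with the same boundary as before, and the cocore $avb$ of the handle has type $k$ in it. No other cap changes. So the result is a slab, with one slice unchanged, and the knot of $vw$ has acquired the summand $k$.

No simplex changed by \eqref{surgery} contains a special vertex other than $v$ and $w$. Hence property (2) persists, with $Z'$ in place of $Z$ for the edge $vw$. Among the shadows of special vertices only $\Sh(w)$ changes. There the connected complex $v*Z$ is replaced by a connected complex containing the same old vertices. This does not affect separation by a special vertex other than $v$, so property (1) persists.

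Among the caps of special vertices only $C_v$ and $C_w$ change. In each case the description above gives a homeomorphism from the old cap to the new one that fixes every edge containing a third special vertex. The arcs defining the other knots consist of such edges, so those knots are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Start with the slab of Lemma \ref{threaded}. Apply Lemma \ref{tie} with a trefoil to fifteen edges of $\Lambda$, and with a non-trivial knot $k$ to the last edge. A connected sum with a non-trivial knot is non-trivial \cite{BZK}, so $\Lambda$ is a lock in the resulting slab $W$. The knot of the last edge is $k_0\#k$, where $k_0$ does not depend on $k$.

Let $K_k$ consist of $W$, its mirror image glued along the blue slice, and $T-2$ prisms over the red slice. Then $K_k\in\CC(\Sigma,T)$ and $k_0\#k\in\mathcal K(K_k)$. By unique prime decomposition \cite{BZK}, infinitely many knot types occur as $k$ varies. Since $\mathcal K$ is finite and constant on classes by Lemma \ref{persist}, there are infinitely many classes.

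For the quantitative statement, let $k$ range over the two-bridge knots with at most $n$ crossings. Their number grows exponentially in $n$ \cite{ES}. Each is a plat on four strands with $O(n)$ crossings \cite{BZK}. Its exterior $E$ can therefore be triangulated by stacking one block per crossing, taken from a fixed finite list, between two fixed end blocks, one of which contains $Z$. So $K_k$ has volume at most $Cn$, with $C$ depending only on $\Sigma$ and $T$.

An element of $\mathcal K(K_k)$ is specified by four vertices, so $\mathcal K(K_k)$ has $O(n^4)$ elements. Each class thus contains $K_k$ for only $O(n^4)$ of these knots. Taking $n=\lfloor N/C\rfloor$ completes the proof.
\end{proof}

\section{Conclusions}

The standard CDT moves are ergodic on $S^2\times S^1$, and they are not ergodic on any four-dimensional product $\Sigma\times S^1$. The two cases differ in whether an arbitrary slab can be brought to the forest form that generalizes the trees of \cite{DJW}. The obstruction lives in a single slab, so it does not depend on time being periodic. It is also independent of the action and of how the volume is controlled.

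By Lemmas \ref{persist} and \ref{nolock}, a four-dimensional simulation started from prisms, or from any other triangulation without locks, never produces a lock. It therefore samples a proper subset of the ensemble that defines the model. We have not shown that this changes any measured quantity, and we have made no attempt to find the smallest lock. It would be important to know whether locks occur with positive density in large triangulations in the physically interesting phases. If they do, one must either define the model on the class that is actually simulated or enlarge the set of moves.

Vertex splits and edge contractions within a slice are natural candidates for additional moves. In three dimensions they add nothing, by Lemma \ref{split}. We do not know whether they restore ergodicity in four dimensions, or whether all four-dimensional causal triangulations of $S^3\times S^1$ without locks lie in one class.

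\end{document}
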